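\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\Garsia}{\mathscr{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\shape}{shape}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\out}{out}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
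\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{remark}{Remark}

\title{When are the face rings of a boolean complex and its barycentric subdivision equivariantly isomorphic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The face rings of a finite boolean complex $\Delta$ and of its barycentric subdivision are modules over a common ring of parameters. S. Murai asked whether these modules are isomorphic, and whether the isomorphism can respect a group $G$ of automorphisms. B. Blum-Smith and S. Marques showed that it can when $\Delta$ is Cohen--Macaulay and $|G|$ is invertible, and gave counterexamples in characteristic $2$. We answer the question for every $\Delta$, every $G$, and every commutative coefficient ring. Call a prime $p$ bad if an element of $G$ of $p$-power order stabilizes a face and fixes some but not all of its vertices. Then an equivariant isomorphism exists if and only if every bad prime is invertible. In particular the two modules are always isomorphic, even over $\ZZ$, and we give a closed formula for an isomorphism in terms of multiline queues. We deduce the conjecture of A. Adams and V. Reiner on equivariant Betti numbers, in all characteristics.
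\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Delta$ be a finite boolean complex of dimension $d$, for instance a simplicial complex, and let $\Sd\Delta$ be its barycentric subdivision. The face ring $\kk[\Delta]$ is an algebra with straightening law, and it degenerates to $\kk[\Sd\Delta]$ \cite{hodge-algebras, stanley}. Homological invariants can jump under a degeneration, but this one is unusually mild. Over a field, A. Duval \cite{duval} proved that the two rings have the same depth, and by a theorem of A. Conca and M. Varbaro \cite{conca-varbaro} they have the same extremal Betti numbers over the ambient polynomial ring.

Both rings are also finite modules over a much smaller polynomial ring $\kk[\Theta]$, whose $j$th variable acts as the sum of the generators indexed by faces with $j$ vertices. (Definitions are in Section~\ref{sec:background}.) This action commutes with that of any group $G\subseteq\Aut(\Delta)$. A. Adams and V. Reiner computed the Betti numbers of $\kk[\Sd\Delta]$ over $\kk[\Theta]$ and conjectured that $\kk[\Delta]$ has the same ones, even as classes in the Grothendieck ring of $G$ \cite[Conjecture~6.1]{adams-reiner}. S. Murai asked whether this might be explained by an isomorphism; see \cite[Question~1.1]{bsm} and \cite[Conjecture~3.3.4]{adams}.

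\begin{question}[Murai]\label{q:murai}
Is there a $\kk[\Theta]$-module isomorphism $\kk[\Sd\Delta]\to\kk[\Delta]$? Is there a $G$-equivariant one?
\end{question}

B. Blum-Smith and S. Marques \cite{bsm} constructed an equivariant isomorphism when $\kk$ is a field, $\Delta$ is Cohen--Macaulay over $\kk$, and $|G|$ is invertible in $\kk$. They also showed that there is none for a simplex of dimension at least $2$, with its full symmetry group, in characteristic $2$. Outside the Cohen--Macaulay case, even the equality of the ordinary Betti numbers has remained open in general. A. Adams-Jessmore, S. Griffin and T. Ryan \cite[Theorem~D]{agr} recently proved it for simplicial complexes with at most two minimal nonfaces.

We answer Question~\ref{q:murai} completely. The answer depends only on how the stabilizers of faces permute the vertices of those faces.

\begin{definition}\label{def:bad}
A prime $p$ is {\em bad} for $(\Delta,G)$ if there are an element $g\in G$ of $p$-power order and a face $\alpha$ with $g\alpha=\alpha$, such that $g$ fixes at least one vertex of $\alpha$ and moves at least one.
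\end{definition}

In the next two theorems, $\Delta$ is any finite boolean complex, $G$ is any subgroup of $\Aut(\Delta)$, and $\kk$ is any commutative ring.

\begin{theorem}[Negative result]\label{thm:negative}
If some bad prime is not a unit in $\kk$, then no $\kk[\Theta]$-module isomorphism $\kk[\Sd\Delta]\to\kk[\Delta]$, graded or not, is $G$-equivariant.
\end{theorem}

\begin{theorem}[Positive result]\label{thm:positive}
If every bad prime is a unit in $\kk$, then there is a graded $G$-equivariant $\kk[\Theta]$-module isomorphism $\kk[\Sd\Delta]\to\kk[\Delta]$. It can be chosen to be defined over $\ZZ[1/N]$, where $N$ is the product of the bad primes, and it can be computed by solving a finite system of linear equations.
\end{theorem}

Thus, over a field, an equivariant isomorphism exists exactly when the characteristic is not a bad prime. Here are some special cases.
\begin{itemize}
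\item The trivial group has no bad primes, so the first part of Question~\ref{q:murai} always has a positive answer.
\item Bad primes divide $|G|$. So the positive result of \cite{bsm} holds without the Cohen--Macaulay hypothesis.
\item Bad primes are at most $d$, and every prime $p\le d$ is bad for the $d$-simplex with its full symmetry group. So over a field of characteristic $p>0$, the answer is positive for all $d$-dimensional complexes and all groups if and only if $p>d$. The case $p=2$ recovers the counterexamples of \cite{bsm}.
\item A group preserving a proper coloring of the vertices has no bad primes. Neither does a group acting freely on the vertices. For these groups there is an equivariant isomorphism over $\ZZ$.
\end{itemize}

Since Brauer characters involve only elements of order prime to the characteristic, Theorem~\ref{thm:positive} settles the conjecture of Adams and Reiner even at the bad primes.

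\begin{cor}[The Adams--Reiner conjecture]\label{cor:AR}
Let $\kk$ be any field, $\Delta$ any finite boolean complex, and $G\subseteq\Aut(\Delta)$. For all $m$ and $j$,
\[
\left[\Tor_m^{\kk[\Theta]}(\kk[\Delta],\kk)_j\right]=\left[\Tor_m^{\kk[\Theta]}(\kk[\Sd\Delta],\kk)_j\right]
\]
in the Grothendieck ring of finite-dimensional $\kk G$-modules.
\end{cor}

By the colorful Hochster formula \cite[Theorem~3.3]{adams-reiner}, the right side is $\sum_S[\widetilde H^{|S|-m-1}((\Sd\Delta)|_S;\kk)]$. Here $S$ runs over the subsets of $\{1,\dots,d+1\}$ with sum $j$, and $(\Sd\Delta)|_S$ is the rank-selected subcomplex. Example~\ref{ex:tor} shows that the equality in Corollary~\ref{cor:AR} cannot be improved to an isomorphism of $\kk G$-modules.

Theorem~\ref{thm:negative} is proven by applying the Brauer construction to both modules and comparing associated primes. For $\kk[\Sd\Delta]$ these are monomial ideals, while an element $g$ as in Definition~\ref{def:bad} produces one for $\kk[\Delta]$ that is not.

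For Theorem~\ref{thm:positive} we use the filtration of $\kk[\Delta]$ by shape, which goes back to A. Garsia \cite{garsia}, in the form developed in \cite{bsm}. We also take from \cite{bsm} the observation that a module map agreeing with Garsia's transfer map in the top shape remains an isomorphism after averaging. The construction in \cite{bsm} starts from a $\kk[\Theta]$-basis, which exists only in the Cohen--Macaulay case. We instead construct isomorphisms on the individual faces, compatibly with restriction, and glue them.

When there is no group, we do this by a closed formula: a monomial of $\kk[\Sd\Delta]$ is sent to the generating function of the multiline queues that have that monomial as output. Multiline queues are due to P. Ferrari and J. Martin \cite{ferrari-martin}. Their generating functions were studied by E. Aas, D. Grinberg and T. Scrimshaw \cite{ags}, and the identity we need about them is essentially theirs; our contribution here is the application to face rings. By averaging, the formula also gives explicit equivariant isomorphisms whenever $|G|$ or $d!$ is invertible (Theorem~\ref{thm:formula}).

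The remaining cases take more work. We reduce to a $p$-group, stratify $\Sd\Delta$ by faces and isotropy groups, and lift a map across one stratum at a time. The obstructions lie in the first cohomology of modules that we show to be free over the relevant group rings.

The paper is organized as follows. Section~\ref{sec:background} fixes notation. Sections~\ref{sec:queues} and \ref{sec:free} develop the two tools: the closed formula, and a lifting lemma for groups acting freely on the vertices of a simplex. Section~\ref{sec:negative} proves Theorem~\ref{thm:negative}. Section~\ref{sec:positive} proves Theorem~\ref{thm:positive} and Corollary~\ref{cor:AR}.

\section{Setup and background}\label{sec:background}

\subsection{The two face rings and the parameter ring}

A {\em boolean complex} $\Delta$ is specified by a finite poset of {\em faces}, with a least element $\varnothing$, in which every lower interval is a boolean lattice. We write $V(\alpha)$ for the set of vertices (atoms) below a face $\alpha$, and $\rk(\alpha):=|V(\alpha)|$. The faces below $\alpha$ are identified with the subsets of $V(\alpha)$. They form a simplex, which we also call $\alpha$. The {\em barycentric subdivision} $\Sd\Delta$ is the simplicial complex of chains of nonempty faces. Put $n:=d+1$, the largest rank of a face. Unless we say otherwise, $\kk$ is a commutative ring.

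\begin{setup}[The rings]\label{set:rings}
Following \cite{stanley}, $\kk[\Delta]$ is generated by elements $x_\alpha$, one for each face, subject to $x_\varnothing=1$ and
\[
x_\alpha x_\beta=x_{\alpha\wedge\beta}\sum_\gamma x_\gamma .
\]
The sum is over the minimal common upper bounds of $\alpha$ and $\beta$, and the right side is $0$ if there are none. The ring $\kk[\Sd\Delta]$ is generated by elements $y_\alpha$, one for each nonempty face, subject to $y_\alpha y_\beta=0$ for incomparable $\alpha,\beta$. Both are graded by $\deg x_\alpha=\deg y_\alpha=\rk(\alpha)$.

The polynomial ring $\kk[\Theta]=\kk[\theta_1,\dots,\theta_n]$ acts on them, with $\theta_j$ acting as multiplication by $\sum_{\rk(\alpha)=j}x_\alpha$ and by $\sum_{\rk(\alpha)=j}y_\alpha$ respectively. We use the same formulas for complexes of dimension less than $d$, where the last few $\theta_j$ act as zero.
\end{setup}

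\begin{setup}[Standard monomials]\label{set:monomials}
An {\em exponent} $a$ consists of a face $\supp(a)$ and a positive integer $a_v$ for each vertex $v$ of that face. Extending by zero identifies the exponents having $\supp(a)\preceq\beta$ with the vectors in $\NN^{V(\beta)}$. The nonempty level sets $\{v:a_v\ge i\}$, $i\geq 1$, form a multichain of faces, and every finite multichain of nonempty faces comes from exactly one exponent. Let $x^a$ and $y^a$ be the products of the $x_\alpha$, respectively the $y_\alpha$, over this multichain. These {\em standard monomials} are $\kk$-bases of $\kk[\Delta]$ and $\kk[\Sd\Delta]$. The {\em Garsia transfer} is the $\kk$-linear bijection $\Garsia:y^a\mapsto x^a$. It is $\Aut(\Delta)$-equivariant, but usually not $\kk[\Theta]$-linear.

For a face $\beta$, the ring $\kk[\beta]$ is the polynomial ring in the $x_v$, $v\in V(\beta)$. In it $x^a=\prod x_v^{a_v}$, and $\theta_j$ acts as the $j$th elementary symmetric polynomial. There are $\kk[\Theta]$-linear ring maps
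\[
s_\beta:\kk[\Delta]\to\kk[\beta],\qquad s_\beta:\kk[\Sd\Delta]\to\kk[\Sd\beta],
\]
which keep the standard monomials with $\supp(a)\preceq\beta$ and kill the others. For these facts see \cite{stanley} and \cite[Section~3.5]{buchstaber-panov}. They hold over any $\kk$: the defining relations straighten every monomial into standard ones, and the maps $s_\beta$ show that the standard ones are independent.
\end{setup}

\begin{setup}[Subcomplexes]\label{set:subcomplexes}
If $\Sigma$ is a subcomplex of $\Sd\Delta$, then $\kk[\Sigma]$ is the quotient of $\kk[\Sd\Delta]$ with basis the $y^a$ whose underlying chain lies in $\Sigma$. We allow the void complex, whose ring is zero, and we call the quotient maps {\em restrictions}. Comparing coefficients shows that elements of rings $\kk[\Sigma_i]$ that agree on the pairwise intersections of the $\Sigma_i$ are the restrictions of a unique element of $\kk[\bigcup\Sigma_i]$.
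\end{setup}

\subsection{Shapes and unitriangular maps}

The {\em shape} of an exponent $a$, or of $x^a$ or $y^a$, is the list of the $a_v$ in weakly decreasing order, padded with zeros to a vector in $\ZZ^n$. Shape is a $\ZZ^n$-grading on $\kk[\Sd\Delta]$, in which $\theta_j$ has degree $(1^j):=(1,\dots,1,0,\dots,0)$. For $\mu,\lambda\in\ZZ^n$, write $\mu\trianglelefteq\lambda$ if $\mu_1+\dots+\mu_r\le\lambda_1+\dots+\lambda_r$ for all $r$, with equality for $r=n$. This is {\em dominance order}, and it is invariant under translation. We write $\mu\triangleleft\lambda$, and call $\mu$ {\em lower} than $\lambda$, if in addition $\mu\ne\lambda$. The indicator vector of a set $S$ is $\one_S$.

The following lemma contains what we need of the filtration in \cite[Section~3]{bsm}.

\begin{lemma}\label{lem:shape}
\leavevmode
\begin{enumerate}
\item\label{item:sum} For $a^{(1)},\dots,a^{(m)}\in\NN^{V(\beta)}$ we have $\shape(\sum a^{(i)})\trianglelefteq\sum\shape(a^{(i)})$. Equality holds if and only if some ordering of $V(\beta)$ makes every $a^{(i)}$ weakly decreasing.
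\item\label{item:theta} The monomials in $\theta_jx^a-\Garsia(\theta_jy^a)$ have shape lower than $\shape(a)+(1^j)$. Every monomial $x^b$ in $\theta_jx^a$ has $\supp(b)\succeq\supp(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $V(\beta)$ so that $\sum a^{(i)}$ is weakly decreasing. The sum of the first $r$ entries of $a^{(i)}$ is at most the sum of its $r$ largest entries, and adding over $i$ gives the inequality. Equality for all $r$ forces each $a^{(i)}$ to be weakly decreasing. The converse is clear.

For part~\ref{item:theta}, the coefficient of $x^b$ can be read off after applying $s_{\supp(b)}$. This proves the claim about supports and reduces the other claim to a simplex. There $\theta_jx^a=\sum_{|S|=j}x^{a+\one_S}$, while $\theta_jy^a$ is the sum of the $y^{a+\one_S}$ over those $S$ that are comparable with all level sets of $a$. Now apply part~\ref{item:sum}.
\end{proof}

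\begin{definition}\label{def:unitriangular}
For exponents $a,b$, write $b<a$ if $\shape(b)\triangleleft\shape(a)$ and $\supp(b)\succeq\supp(a)$. A map $\Phi:\kk[\Sd\Delta]\to\kk[\Delta]$ is {\em unitriangular} if it is $\kk[\Theta]$-linear and
\[
\Phi(y^a)\in x^a+\sum_{b<a}\kk x^b\quad\text{for all }a.
\]
For a subcomplex $\Sigma\subseteq\Sd\Delta$, a map $\psi:\kk[\Delta]\to\kk[\Sigma]$ is {\em unitriangular} if it is $\kk[\Theta]$-linear and each $\psi(x^a)$ is the restriction of an element of $y^a+\sum_{b<a}\kk y^b$.
\end{definition}

The relation $<$ is an $\Aut(\Delta)$-invariant partial order on the finite set of exponents of each degree. This gives:

\begin{observation}\label{obs:unitriangular}
A unitriangular map between $\kk[\Sd\Delta]$ and $\kk[\Delta]$, in either direction, is a graded isomorphism with unitriangular inverse. Its conjugates under $\Aut(\Delta)$ are unitriangular. So is any linear combination of unitriangular maps whose coefficients sum to $1$.
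\end{observation}

\section{A closed formula via multiline queues}\label{sec:queues}

In this section we construct unitriangular maps explicitly. The queueing facts involved are known, and we include proofs because they are short. Lemma~\ref{lem:exchange} is the interchangeability of servers in tandem \cite{weber, tsoucas-walrand}, in the pathwise form found in \cite{martin-prabhakar}; the bijection in it is the combinatorial $R$-matrix used in \cite{ags}. The polynomials \eqref{eq:formula} are, up to conventions, the spectral weights of \cite{ags}, and the linearity in Proposition~\ref{prop:simplex} is a form of the results on merging in \cite[Section~3]{ags}.

\subsection{Queues on a circle}

Let $V$ be a set of size $r\geq 1$ with a cyclic order. Identify $V$ with $\ZZ/r\ZZ$, and its subsets with periodic subsets of $\ZZ$; the notation $|S|$ still means the size of $S$ as a subset of $V$. For integers $s\le t$, let $S(s,t]$ be the number of elements of $S$ among $s+1,\dots,t$.

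Suppose $|S|\le|T|$. We think of $S$ as the times at which customers arrive, and of $T$ as the times at which one can be served. The queue length is
\[
\ell(t)=\ell_{S,T}(t):=\max_{s\le t}\bigl(S(s,t]-T(s,t]\bigr).
\]
It is finite because $|S|\le|T|$. It is nonnegative and periodic, and $\ell(t)=\max\{0,\ \ell(t-1)+\one_S(t)-\one_T(t)\}$. Call $t$ {\em idle} if $t\in T\setminus S$ and $\ell(t-1)=0$; in that case $\ell(t)=0$ too. The {\em departure set} $D_T(S)$ is $T$ with the idle times removed. The recursion then reads
\begin{equation}\label{eq:conservation}
\ell(t)-\ell(t-1)=\one_S(t)-\one_{D_T(S)}(t).
\end{equation}

\begin{lemma}\label{lem:departures}
The set $D_T(S)$ has the same size as $S$, and equals $S$ if $S\subseteq T$. If $S'\subseteq S$, then $D_T(S')\subseteq D_T(S)$. Deleting from $V$ a point outside $S\cup T$ does not change $D_T(S)$.
\end{lemma}

\begin{proof}
For the size, sum \eqref{eq:conservation} over a period. If $S\subseteq T$, then $\ell=0$, so all of $T\setminus S$ is idle. Shrinking $S$ cannot increase $\ell$, so idle times stay idle. Finally, a point outside $S\cup T$ contributes to none of the counts defining $\ell$.
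\end{proof}

\begin{lemma}[Exchanging two servers]\label{lem:exchange}
Let $i\le j$. Given $T,U\subseteq V$ of sizes $i,j$, let $E:=U\setminus D_U(T)$ be the set of idle times, and put
\[
U^*:=T\cup E,\qquad T^*:=U\setminus E=D_U(T).
\]
Then $(T,U)\mapsto(U^*,T^*)$ is a bijection onto the pairs of sizes $j,i$. It satisfies $\one_T+\one_U=\one_{U^*}+\one_{T^*}$, and
\[
D_U(D_T(S))=D_{T^*}(D_{U^*}(S))\quad\text{whenever }|S|\le i.
\]
\end{lemma}

\begin{proof}
Since $E\subseteq U\setminus T$ has size $j-i$, the claims about sizes and indicator vectors hold. Put $\ell:=\ell_{T,U}$. By \eqref{eq:conservation},
\[
U^*(s,t]-T^*(s,t]=\ell(t)-\ell(s)+E(s,t].
\]
If $i=j$, the map is the identity. If $i<j$, we claim that $e\in E$ if and only if $U^*(e-1,t]>T^*(e-1,t]$ for all $t\ge e$. For $e\in E$ the inequalities hold because $\ell(e-1)=0$. For $e\notin E$, the inequality fails when $t+1$ is the first idle time after $e$. So $E$ can be recovered from $(U^*,T^*)$. The map is therefore injective, and bijective by counting.

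For the last assertion, let $S_1:=D_T(S)$ and $M:=\ell_{S,T}+\ell_{S_1,U}$. By \eqref{eq:conservation}, $M(t)-M(t-1)=\one_S(t)-\one_{D_U(S_1)}(t)$. So it is enough to show that $M$ is unchanged when $(T,U)$ is replaced by $(U^*,T^*)$. Substituting $S_1(m,t]=S(m,t]-\ell_{S,T}(t)+\ell_{S,T}(m)$ in the definition of $\ell_{S_1,U}(t)$ gives
\[
M(t)=\max_{s\le m\le t}\bigl(S(s,t]-T(s,m]-U(m,t]\bigr),
\]
and the same formula holds for the pair $(U^*,T^*)$. Fix $s\le t$ and put $\kappa:=T^*(s,t]-\ell(s)$. Then
\begin{align*}
T(s,m]+U(m,t]&=\kappa+\ell(m)+E(m,t],\\
U^*(s,m]+T^*(m,t]&=\kappa+\ell(m)+E(s,m].
\end{align*}
If $E(s,t]=0$, these agree for every $m$ between $s$ and $t$. Otherwise both have minimum value $\kappa$. The first attains it when $m$ is the last idle time in $(s,t]$, and the second when $m+1$ is the first. In either case the minima over $m$ agree, as required.
\end{proof}

\subsection{The isomorphism}

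\begin{definition}\label{def:mlq}
Let $o$ be a cyclic order on the vertex set $V$ of a simplex $\beta$. A {\em multiline queue} is a sequence $\bfT=(T_1,\dots,T_m)$, $m\ge0$, of nonempty subsets of $V$ with $|T_1|\le\dots\le|T_m|$. Its {\em output} is the sequence of sets
\[
S_i:=D_{T_m}\cdots D_{T_{i+1}}(T_i),\qquad i=1,\dots,m.
\]
By Lemma~\ref{lem:departures}, $|S_i|=|T_i|$ and $S_1\subseteq\dots\subseteq S_m=T_m$. Put $\wt(\bfT):=\sum\one_{T_i}$ and $\out(\bfT):=\sum\one_{S_i}$, and define a $\kk$-linear map $\Phi_o:\kk[\Sd\beta]\to\kk[\beta]$ by
\begin{equation}\label{eq:formula}
\Phi_o(y^a):=\sum_{\bfT:\ \out(\bfT)=a}x^{\wt(\bfT)}.
\end{equation}
By convention the empty face has one cyclic order, for which $\Phi_o$ is the identity of $\kk$.
\end{definition}

\begin{prop}\label{prop:simplex}
The map $\Phi_o$ is unitriangular. If $\alpha\preceq\beta$ has the induced cyclic order $o|_\alpha$, then $s_\alpha\Phi_o=\Phi_{o|_\alpha}s_\alpha$.
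\end{prop}

\begin{proof}
Suppose $\out(\bfT)=a$. The support of $\wt(\bfT)$ contains $T_m=\supp(a)$. By Lemma~\ref{lem:shape}, its shape is dominated by $\sum(1^{|T_i|})=\shape(a)$, with equality only when the $T_i$ are nested. A nested queue is its own output. So $\Phi_o(y^a)\in x^a+\sum_{b<a}\kk x^b$.

Applying $s_\alpha$ to \eqref{eq:formula} keeps the queues all of whose sets lie in $\alpha$. Their outputs lie in $\alpha$ and, by Lemma~\ref{lem:departures}, may be computed there. This proves the second assertion.

It remains to show that $\Phi_o(\theta_jy^a)=\theta_j\Phi_o(y^a)$ for $j\le|V|$. Let $c$ be the multichain of $a$. Insert $j$ into the list of sizes of $c$ so that the list stays weakly increasing, say in position $i$. Then $\theta_jy^a$ is the sum of the monomials of those multichains with the enlarged list of sizes that become $c$ when their $i$th term is deleted. So $\Phi_o(\theta_jy^a)$ is the sum of $x^{\wt(\bfT)}$ over the queues $\bfT=(T_1,\dots,T_m)$ with these sizes whose output has this property.

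Given any queue with these sizes, move its $i$th set to the front by Lemma~\ref{lem:exchange}. That is, put $U_i:=T_i$, and for $k=i-1,\dots,1$ let $(U_k,T_k^*)$ be the image of $(T_k,U_{k+1})$. This is a weight-preserving bijection from the queues $\bfT$ to the pairs consisting of an arbitrary $j$-set $U_1$ and an arbitrary queue
\[
\bfT^*=(T_1^*,\dots,T_{i-1}^*,T_{i+1},\dots,T_m)
\]
with the sizes of $c$. For $k<i$, repeated use of Lemma~\ref{lem:exchange} gives
\[
D_{T_i}D_{T_{i-1}}\cdots D_{T_{k+1}}(T_k)=D_{T^*_{i-1}}\cdots D_{T^*_{k+1}}D_{U_{k+1}}(T_k)=D_{T^*_{i-1}}\cdots D_{T^*_{k+1}}(T_k^*).
\]
Hence the output of $\bfT^*$ is the output of $\bfT$ with its $i$th term deleted. Our sum is therefore $\bigl(\sum_{|U_1|=j}x^{\one_{U_1}}\bigr)\Phi_o(y^a)=\theta_j\Phi_o(y^a)$.
\end{proof}

\begin{theorem}[Closed formula]\label{thm:formula}
Let $\Delta$ be a boolean complex of dimension $d$. Define maps $\Phi_\beta:\kk[\Sd\beta]\to\kk[\beta]$ for all faces $\beta$ in one of the following two ways.
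\begin{enumerate}
\item\label{item:order} Fix a total order on the vertices of $\Delta$, and let $\Phi_\beta:=\Phi_o$ for the cyclic order $o$ that it induces on $V(\beta)$.
\item\label{item:canonical} Assuming that $d!$ is a unit in $\kk$, let $\Phi_\beta$ be the average of the $\Phi_o$ over all cyclic orders $o$ on $V(\beta)$.
\end{enumerate}
Then there is a unique map $\Phi:\kk[\Sd\Delta]\to\kk[\Delta]$ with $s_\beta\Phi=\Phi_\beta s_\beta$ for all $\beta$, and it is a unitriangular isomorphism. In case~\ref{item:canonical} it is $\Aut(\Delta)$-equivariant. In case~\ref{item:order}, if $|G|$ is a unit in $\kk$, then $|G|^{-1}\sum_{g\in G}g\Phi g^{-1}$ is a $G$-equivariant unitriangular isomorphism.
\end{theorem}

\begin{proof}
A face of rank $r\geq 1$ has $(r-1)!$ cyclic orders, so the average in case~\ref{item:canonical} makes sense. For $\alpha\preceq\beta$, all cyclic orders on $V(\alpha)$ have the same number of extensions to $V(\beta)$. So in both cases Proposition~\ref{prop:simplex} shows that the $\Phi_\beta$ are unitriangular and that $s_\alpha\Phi_\beta=\Phi_\alpha s_\alpha$.

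Define the coefficient of $x^b$ in $\Phi(f)$ to be its coefficient in $\Phi_\beta(s_\beta f)$, for any $\beta\succeq\supp(b)$. By the compatibility just noted, the choice of $\beta$ does not matter, and $s_\beta\Phi=\Phi_\beta s_\beta$. The $s_\beta$ are $\kk[\Theta]$-linear and jointly injective, so $\Phi$ is unique and $\kk[\Theta]$-linear. It is unitriangular because the $\Phi_\beta$ are. Case~\ref{item:canonical} involves no choices, so there $\Phi$ commutes with automorphisms. The rest follows from Observation~\ref{obs:unitriangular}.
\end{proof}

\begin{example}
Let $\Delta$ be the triangle with vertices $1<2<3$. In case~\ref{item:order} we get $\Phi(y_1y_{12})=x_1^2x_2+x_1x_2x_3$ and $\Phi(y_2y_{12})=x_1x_2^2$, because the server $\{1,2\}$ serves a customer arriving at time $3$ at time $1$. In case~\ref{item:canonical} we get
\[
\Phi(y_iy_{ij})=x_i^2x_j+\tfrac12x_1x_2x_3 .
\]
This gives an $\mathfrak S_3$-equivariant isomorphism in characteristic $3$, although $3$ divides $|\mathfrak S_3|$.
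\end{example}

We will also need the following classical fact (see \cite{garsia, garsia-stanton}), which now has a short proof.

\begin{lemma}\label{lem:simplex-free}
If $\beta$ is a simplex of rank $r$ and $\kk$ is a principal ideal domain, then $\kk[\Sd\beta]$ is a free $\kk[\theta_1,\dots,\theta_r]$-module with a finite shape-homogeneous basis.
\end{lemma}

\begin{proof}
The polynomial ring $\kk[\beta]$ is free of rank $r!$ over the symmetric polynomials, so $\kk[\Sd\beta]$ is too, by Proposition~\ref{prop:simplex}. Its quotient by the $\theta_j$ is thus $\kk$-free, and so is each shape component of that quotient. Homogeneous lifts of bases of these components generate $\kk[\Sd\beta]$, by induction on degree. There are $r!$ of them, so they form a basis.
\end{proof}

\section{Groups acting freely on the vertices of a simplex}\label{sec:free}

The goal of this section is Lemma~\ref{lem:lifting}, which is the inductive step in the proof of Theorem~\ref{thm:positive}. Throughout the section, $\kk$ is a principal ideal domain, groups are finite, and ``graded'' refers to the $\ZZ^n$-grading by shape. The {\em total degree} of $\lambda\in\ZZ^n$ is the sum of its entries. A $\kk$-linear map $f:M\to M'$ of graded $\kk$-modules is {\em lowering} if $f(M_\lambda)\subseteq\bigoplus_{\mu\triangleleft\lambda}M'_\mu$ for all $\lambda$.

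\subsection{Invariant elements without averaging}

A free module over a group ring $\kk W$ has vanishing first cohomology. Applied to the cocycle $w\mapsto wf-f$, this gives:

\begin{observation}\label{obs:H1}
Let $L$ be a free $\kk W$-submodule of a $\kk W$-module $M$. If $f\in M$ satisfies $wf-f\in L$ for all $w\in W$, then $f+L$ contains a $W$-invariant element.
\end{observation}

\begin{lemma}\label{lem:hom-free}
Let $B$ be the polynomial ring over $\kk$ in some of the $\theta_j$. Let $F$ and $K$ be graded $B$-modules on which a group $W$ acts by graded $B$-linear maps. Suppose that $F$ has a finite homogeneous $B$-basis, and that every $K_\lambda$ is a free $\kk W$-module. Then every graded component of $\Hom_B(F,K)$ is a free $\kk W$-module under conjugation.
\end{lemma}

\begin{proof}
Let $F^t$ be the submodule generated by the elements of total degree at most $t$. It is $W$-stable, and is freely generated by the basis elements of total degree at most $t$. So $F^t/F^{t-1}\cong B\otimes_\kk U^t$ equivariantly, where $U^t$ is the part of this quotient in total degree $t$, a graded $\kk W$-module that is $\kk$-free of finite rank. Filter $\Hom_B(F,K)_\nu$ by the submodules of maps vanishing on $F^t$. The subquotients are the modules
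\[
\bigoplus_\lambda\Hom_\kk(U^t_\lambda,K_{\lambda+\nu}).
\]
These are free over $\kk W$, because the tensor product of a $\kk$-free $\kk W$-module with a free $\kk W$-module is free. An extension of free modules is free.
\end{proof}

\subsection{A free quotient}

\begin{setup}\label{set:free}
Let $\beta$ be a simplex with vertex set $V\neq\varnothing$, and abbreviate $X:=\kk[\beta]$ and $Y:=\kk[\Sd\beta]$. Let $Q$ be a group of order $q$ acting freely on $V$. For a subgroup $R\subseteq Q$, let $C_R\subseteq\Sd\beta$ be the complex of chains of nonempty $R$-stable subsets of $V$. Put
\[
Y_R:=\kk[C_R],\qquad B_R:=\kk[\theta_{|R|},\theta_{2|R|},\dots,\theta_{|V|}].
\]
The complex $C_R$ is the barycentric subdivision of the simplex on the set of orbits $V/R$. All orbits have size $|R|$, so $\theta_{i|R|}$ acts on $Y_R$ as the $i$th parameter of that simplex, and the variables outside $B_R$ act as zero. By Lemma~\ref{lem:simplex-free}, $Y_R$ has a finite homogeneous $B_R$-basis.
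\end{setup}

\begin{lemma}\label{lem:left-inverse}
Let $j\le|V|$ be a positive multiple of $q$. There is a $Q$-equivariant $\kk$-linear map $\partial_j:Y\to Y$ that satisfies $\partial_j\theta_j=\mathrm{id}$ and commutes with $\theta_i$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Call a $\kk$-linear operator a {\em retraction} if it is left inverse to $\theta_j$ and commutes with the other $\theta_i$. We construct retractions $\partial_R$ of $Y_R$ for all subgroups $R\subseteq Q$, commuting with the restrictions $Y_R\to Y_{R'}$ for $R\subseteq R'$, and satisfying $g\partial_Rg^{-1}=\partial_{gRg^{-1}}$ for $g\in Q$. The one for the trivial subgroup is $\partial_j$. We use descending induction on $|R|$, treating one conjugacy class at a time.

Let $\Sigma:=\bigcup_{R'\supsetneq R}C_{R'}$, which is void if $R=Q$, and let $W:=N_Q(R)/R$. Since $C_{R'}\cap C_{R''}=C_{\langle R',R''\rangle}$, the operators $\partial_{R'}$ glue, by Setup~\ref{set:subcomplexes}, to a $W$-equivariant retraction $\bar\partial$ of $\kk[\Sigma]$. The kernel $K$ of $Y_R\to\kk[\Sigma]$ has as a basis the monomials whose stabilizer is exactly $R$, and $W$ permutes these freely.

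The variable $\theta_j$ belongs to $B_R$. Let $B'$ be the polynomial ring in the other variables of $B_R$. Then $Y_R=\theta_jY_R\oplus Y'$, where $Y'$ is the $B'$-span of a homogeneous $B_R$-basis. Define $\partial$ to be division by $\theta_j$ on the first summand, and any $B'$-linear lift of $\bar\partial$ on the free $B'$-module $Y'$. This is a retraction of $Y_R$ lifting $\bar\partial$. So are its conjugates under $W$, which therefore differ from it by elements of $\Hom_{B'}(Y_R/\theta_jY_R,K)$. That module is $\kk W$-free by Lemma~\ref{lem:hom-free}. By Observation~\ref{obs:H1}, we can add an element of it to $\partial$ to get a $W$-equivariant retraction $\partial_R$ lifting $\bar\partial$. Finally, put $\partial_{gRg^{-1}}:=g\partial_Rg^{-1}$. This is well defined because $\partial_R$ commutes with $N_Q(R)$.
\end{proof}

\begin{lemma}\label{lem:free-quotient}
Let $J\subseteq\kk[\Theta]$ be the ideal generated by the variables outside $B_Q$. Let $F$ be the quotient of
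\[
Y\Big/\Bigl(JY+\sum_{g\in Q}(g-1)Y\Bigr)
\]
by its $\kk$-torsion. Then $F$ is a free $B_Q$-module with a finite homogeneous basis.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the composite, in any order, of the operators $1-\theta_j\partial_j$ for $j=q,2q,\dots,|V|$. The factor indexed by $j$ kills $\theta_jY$ and commutes with every other $\theta_i$. Hence $\epsilon$ kills $\theta_jY$ for each of these $j$, and preserves $JY$. It is also $Q$-equivariant, and induces the identity on $U:=Y/(\theta_1,\dots,\theta_n)Y$. So it defines a $Q$-equivariant section $U\to Y/JY$ of the projection. Replacing this section by its degree-preserving component, we may assume that it is graded.

The induced map $B_Q\otimes_\kk U\to Y/JY$ is graded and $Q$-equivariant, and it is surjective by induction on total degree. By Lemma~\ref{lem:simplex-free}, both sides are free $B_Q$-modules of rank $|V|!$, so it is an isomorphism. Therefore $F\cong B_Q\otimes_\kk\bar U$, where $\bar U$ is the quotient of $U/\sum_g(g-1)U$ by its torsion. As $\kk$ is a principal ideal domain, $\bar U$ has a finite homogeneous $\kk$-basis.
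\end{proof}

\subsection{The lifting lemma}

\begin{lemma}[Lifting lemma]\label{lem:lifting}
Let a group $H$ act on $V$, and let $Q$ be a normal subgroup whose image in the symmetric group of $V$ acts freely. Let $C\subseteq\Sd\beta$ be the complex of chains of nonempty $Q$-stable subsets. Let $\Sigma\subseteq C$ be an $H$-stable subcomplex such that every chain in $C\setminus\Sigma$ has largest member $V$ and has stabilizer exactly $Q$ in $H$. Assume that there is a $Q$-equivariant unitriangular map $\phi:X\to Y$.

Then every $H$-equivariant unitriangular map $\psi:X\to\kk[\Sigma]$ lifts to an $H$-equivariant unitriangular map $X\to\kk[C]$.
\end{lemma}

\begin{proof}
Let $B:=B_Q$, $J$ and $F$ be as in Lemma~\ref{lem:free-quotient}, for the image of $Q$, and put $W:=H/Q$. The kernel $K$ of $\kk[C]\to\kk[\Sigma]$ has a basis of monomials that $W$ permutes freely.

Besides its usual action on $Y$, the group $H$ has a second $\kk[\Theta]$-linear action, $h*u:=\phi(h\phi^{-1}(u))$. The maps $\phi$ and $\phi^{-1}$ are unitriangular and $\Garsia$ is equivariant, so $u\mapsto h*u-hu$ is lowering. The two actions agree on the normal subgroup $Q$. Hence both preserve the kernel of $Y\to F$, and they induce two $B$-linear actions of $W$ on $F$ that differ by lowering maps.

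The modules $\kk[C]$ and $\kk[\Sigma]$ are $\kk$-free, killed by $J$, and fixed pointwise by $Q$. So the restriction $Y\to\kk[C]$ and the map $\psi\phi^{-1}$ induce $B$-linear maps
\[
\rho:F\to\kk[C],\qquad\bar\psi:F\to\kk[\Sigma].
\]
The first is graded and equivariant for the usual action. The second is equivariant for $*$, and differs from the restriction of $\rho$ to $\Sigma$ by a lowering map. Lift this difference, on a homogeneous $B$-basis of $F$, to a lowering $B$-linear map $\delta:F\to\kk[C]$. Then $f:=\rho+\delta$ lifts $\bar\psi$.

Let $W$ act on $\Hom_B(F,\kk[C])$ by $(w\star e)(u):=w\,e(w^{-1}*u)$. Each $w\star f-f$ is lowering and takes values in $K$. That is, it lies in
\[
L:=\bigoplus_{\nu\triangleleft0}\Hom_B(F,K)_\nu .
\]
Only finitely many summands are nonzero, since $F$ is finitely generated and there are finitely many shapes of each total degree. On the summand of degree $\nu$, the action $\star$ agrees with the usual conjugation action up to terms of lower degree. Ordering the summands by a linear extension of dominance thus gives a $\star$-stable filtration of $L$, whose subquotients are $\kk W$-free by Lemma~\ref{lem:hom-free}. So $L$ is $\kk W$-free under $\star$. By Observation~\ref{obs:H1}, there is a $\star$-invariant $f'\in f+L$.

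The composite $X\xrightarrow{\phi}Y\to F\xrightarrow{f'}\kk[C]$ is $\kk[\Theta]$-linear and $H$-equivariant, and it lifts $\psi$. It sends $x^a$ to the restriction of $y^a$, plus multiples of monomials $y^b$ of lower shape. Each of these has $\supp(b)\succeq\supp(a)$. If the chain of $b$ lies in $\Sigma$, this is because $\psi$ is unitriangular, and otherwise it is because $\supp(b)=V$.
\end{proof}

\section{The negative result}\label{sec:negative}

We use the Brauer construction \cite{broue}, which we need only for cyclic groups. Let $\kk$ be a field of characteristic $p$. Let $Q=\langle g\rangle$ be a nontrivial cyclic $p$-group, and let $Q':=\langle g^p\rangle$. For a $\kk[\Theta]$-module $M$ with a $\kk[\Theta]$-linear action of $Q$, put
\[
\Br(M):=M^Q/\Tr(M^{Q'}),\qquad\text{where }\Tr:=1+g+\dots+g^{p-1}.
\]
This is a $\kk[\Theta]$-module, and it is functorial in $M$.

Suppose that $Q$ permutes a $\kk$-basis of $M$. Then $\Tr$ kills the fixed basis elements, while every other $Q$-orbit is a union of $p$ orbits of $Q'$. So $\Tr(M^{Q'})$ is spanned by the sums of the orbits of size greater than one. In other words, an invariant vanishes in $\Br(M)$ if and only if it involves no fixed basis element.

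\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Suppose that an equivariant isomorphism exists and that the bad prime $p$ is not a unit. Reducing modulo a maximal ideal containing $p$, we may assume that $\kk$ is a field of characteristic $p$. Take $g$ and $\alpha$ as in Definition~\ref{def:bad}, and put $Q:=\langle g\rangle$. Enlarging $\alpha$ if necessary, we may assume that it is maximal among the $Q$-stable faces. Let $O_1,\dots,O_r$ be the orbits of $Q$ on $V(\alpha)$, of sizes $q_1\ge\dots\ge q_r$. By hypothesis, $q_1>1$ and $q_r=1$.

The $Q$-fixed monomials of $\kk[\alpha]$ span the polynomial ring $\kk[u_1,\dots,u_r]$, where $u_i:=\prod_{v\in O_i}x_v$. The ring $\kk[\alpha]^Q$ is the direct sum of this subring and the ideal $\Tr(\kk[\alpha]^{Q'})$. So discarding the non-fixed monomials is a ring homomorphism on $\kk[\alpha]^Q$. Composing it with $\kk[\Theta]\to\kk[\alpha]^Q$ gives a ring homomorphism
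\[
\chi:\kk[\Theta]\to\kk[u_1,\dots,u_r],\qquad 1+\sum_{j\geq 1}\chi(\theta_j)t^j=\prod_{i=1}^r(1+u_it^{q_i}).
\]
Its kernel $\mathfrak p$ is a prime ideal.

We claim that $\mathfrak p$ is the annihilator of the class of $x_\alpha$ in $\Br(\kk[\Delta])$. Let $f\in\kk[\Theta]$. By Lemma~\ref{lem:shape}, every monomial in $fx_\alpha$ has support $\succeq\alpha$. A fixed monomial has $Q$-stable support, so by maximality the fixed ones have support exactly $\alpha$. Thus $fx_\alpha$ vanishes in $\Br(\kk[\Delta])$ if and only if $s_\alpha(fx_\alpha)$ involves no fixed monomial. The fixed part of $s_\alpha(fx_\alpha)$ is $\chi(f)u_1\cdots u_r$, which proves the claim.

So $\mathfrak p$ is an associated prime of $\Br(\kk[\Delta])$, and therefore of the isomorphic module $\Br(\kk[\Sd\Delta])$. The latter is $\ZZ^n$-graded by shape, so its associated primes are homogeneous for this grading. Distinct monomials of $\kk[\Theta]$ have distinct shapes. Hence $\mathfrak p$ is a monomial prime ideal, and is generated by some of the $\theta_j$. It follows that the nonzero $\chi(\theta_j)$ are algebraically independent, so there are at most $r$ of them. But $\chi(\theta_j)\ne0$ for each of the $r+1$ distinct values
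\[
j=1,\quad q_1,\quad q_1+q_2,\quad\dots,\quad q_1+\dots+q_r .
\]
This is a contradiction.
\end{proof}

\begin{remark}
For a transposition acting on a triangle in characteristic $2$, we have $\mathfrak p=(\theta_1\theta_2+\theta_3)$. The same ideal appears in A. Pevzner's computation of the cofixed space of $\mathfrak S_3$ \cite[Section~2]{pevzner}.
\end{remark}

\section{The positive result}\label{sec:positive}

We prove Theorem~\ref{thm:positive} for $p$-groups in Section~\ref{sec:p-groups}, and in general in Section~\ref{sec:general}. Corollary~\ref{cor:AR} is deduced in Section~\ref{sec:betti}.

\subsection{The case of a $p$-group}\label{sec:p-groups}

In this subsection $p$ is a prime, $\zeta$ is a primitive complex $p$th root of unity, and $\kk=\ZZ_{(p)}[\zeta]$. This is a discrete valuation ring, so Section~\ref{sec:free} applies. Let $P$ be a finite $p$-group acting on $\Delta$, not necessarily faithfully, such that
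\begin{equation}\label{eq:good}
\text{an element of $P$ that stabilizes a face fixes either all or none of its vertices.}
\end{equation}

\begin{setup}[Strata]\label{set:strata}
Given a subgroup $Q\subseteq P$ and a $Q$-stable face $\alpha$, let $C(\alpha,Q)\subseteq\Sd\Delta$ be the complex of chains of nonempty $Q$-stable faces $\preceq\alpha$. We call these subcomplexes {\em strata}. They are permuted by $P$. A stratum $C$ determines its face $\alpha_C$. If $Q_C$ is the subgroup of $P$ that fixes every vertex of $C$, then $C=C(\alpha_C,Q_C)$. By \eqref{eq:good}, the image of $Q_C$ in the symmetric group of $V(\alpha_C)$ acts freely.

Every chain $c$ lies in a smallest stratum, namely $C(c):=C(\alpha,P_c)$, where $P_c$ is the stabilizer of $c$ and $\alpha$ is its largest member (or $\varnothing$, if $c$ is empty). Indeed, $P_c$ stabilizes each member of $c$, since their ranks differ, so $c\in C(c)$. And if $c\in C(\beta,Q)$, then $\alpha\preceq\beta$ and $Q\subseteq P_c$, so $C(c)\subseteq C(\beta,Q)$.
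\end{setup}

\begin{prop}\label{prop:extend}
Let $\Sigma\subseteq\Sd\Delta$ be a nonvoid $P$-stable union of strata. Suppose that for every stratum $C\nsubseteq\Sigma$ there is a $Q_C$-equivariant unitriangular map $\kk[\alpha_C]\to\kk[\Sd\alpha_C]$. Then every $P$-equivariant unitriangular map $\psi:\kk[\Delta]\to\kk[\Sigma]$ lifts to a $P$-equivariant unitriangular map $\kk[\Delta]\to\kk[\Sd\Delta]$.
\end{prop}

\begin{proof}
If $\Sigma\ne\Sd\Delta$, let $C$ be minimal among the strata not contained in $\Sigma$. By induction it is enough to lift $\psi$ to $\Sigma':=\Sigma\cup\bigcup_{g\in P}gC$. Write $\alpha:=\alpha_C$ and $Q:=Q_C$, and let $H$ be the setwise stabilizer of $C$. Then $H$ stabilizes $\alpha$ and normalizes $Q$.

If $c\in C\setminus\Sigma$, then $C(c)=C$ by minimality. So $c$ has largest member $\alpha$ and stabilizer $Q$. The same reasoning applies to each translate $gC$, and shows that distinct translates meet only inside $\Sigma$.

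By the condition on supports in Definition~\ref{def:unitriangular}, the composite $\kk[\Delta]\xrightarrow{\psi}\kk[\Sigma]\to\kk[C\cap\Sigma]$ kills $x^a$ unless $\supp(a)\preceq\alpha$. So it factors through $s_\alpha$, giving an $H$-equivariant unitriangular map $\kk[\alpha]\to\kk[C\cap\Sigma]$. Lemma~\ref{lem:lifting} lifts this to an $H$-equivariant unitriangular map $\psi_C:\kk[\alpha]\to\kk[C]$.

The map $g\psi_Cs_\alpha g^{-1}:\kk[\Delta]\to\kk[gC]$ is unitriangular, depends only on $gC$, and agrees with $\psi$ on $gC\cap\Sigma$. By Setup~\ref{set:subcomplexes}, these maps glue with $\psi$ to a $P$-equivariant $\kk[\Theta]$-linear map $\kk[\Delta]\to\kk[\Sigma']$. It is unitriangular, because this can be checked one coefficient at a time.
\end{proof}

The hypothesis of Proposition~\ref{prop:extend} can be supplied by induction on $|P|$, except at strata with $Q_C=P$. The next lemma handles those, by passing to a quotient of $P$.

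\begin{lemma}\label{lem:central}
Let $\Delta$ be a simplex with vertex set $V\neq\varnothing$, on which $P$ acts freely. Let $Z=\langle z\rangle$ be a central subgroup of order $p$, let $\Sigma:=C(V,Z)$, and let $\bar\Delta$ be the simplex on $V/Z$. If there is a $P/Z$-equivariant unitriangular map $\bar\psi:\kk[\bar\Delta]\to\kk[\Sd\bar\Delta]$, then there is a $P$-equivariant unitriangular map $\kk[\Delta]\to\kk[\Sigma]$.
\end{lemma}

\begin{proof}
Identify the exponents of $\bar\Delta$ with the $Z$-fixed exponents of $\Delta$. This repeats each part of a shape $p$ times, and so preserves the order $<$. It identifies $\kk[\Sd\bar\Delta]$ with $\kk[\Sigma]$, and $\kk[\bar\Delta]$ with the subring of $\kk[\Delta]$ generated by the products $u_O:=\prod_{v\in O}x_v$ over the $Z$-orbits $O$. On $\kk[\Sigma]$, the variable $\theta_{pi}$ acts as the $i$th parameter of $\bar\Delta$, and $\theta_j$ acts as zero if $p\nmid j$. Let $\kk[\Theta]$ act on $\kk[\bar\Delta]$ by the same rule, so that $\bar\psi$ is $\kk[\Theta]$-linear.

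Choose a base point $v_O$ in each orbit, and define a ring map
\[
\iota:\kk[\Delta]\to\kk[t_O:O\in V/Z],\qquad x_{z^iv_O}\mapsto\zeta^it_O .
\]
Then $\iota(u_O)=(-1)^{p-1}t_O^p$, so $\iota$ identifies $\kk[\bar\Delta]$ with the subring generated by the $t_O^p$. Define $\pi:\kk[\Delta]\to\kk[\bar\Delta]$ by applying $\iota$, discarding the monomials outside that subring, and using this identification. For an indeterminate $\tau$ we have
\[
\iota\Bigl(\prod_{v\in V}(1+x_v\tau)\Bigr)=\prod_O\bigl(1+\iota(u_O)\tau^p\bigr).
\]
The discarding step is linear over the $t_O^p$, so this shows that $\pi$ is $\kk[\Theta]$-linear. Changing the base points multiplies each $t_O$ by a $p$th root of unity, and so does not change $\pi$. Since $z$ is central, $g\pi g^{-1}$ is the map built from the base points $gv_O$, for any $g\in P$. Hence $\pi$ is $P$-equivariant.

It remains to check that $\bar\psi\pi$ is unitriangular. If $a$ is $Z$-fixed, then $\pi(x^a)=x^a$ and there is nothing more to prove. Otherwise $y^a$ restricts to zero on $\Sigma$. In this case put $\bar a:=\frac1p\sum_{i=0}^{p-1}z^ia$. Then $\pi(x^a)$ is zero if $\bar a$ is not integral, and is a multiple of $x^{\bar a}$ if it is. The vectors $z^ia$ are distinct rearrangements of one another, so no ordering of $V$ makes them all weakly decreasing. By Lemma~\ref{lem:shape}, $\shape(\bar a)\triangleleft\shape(a)$. Also $\supp(\bar a)\succeq\supp(a)$. So $\bar a<a$, and $\bar\psi\pi(x^a)$ involves only monomials $y^b$ with $b<a$.
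\end{proof}

\begin{prop}\label{prop:p-group}
Under hypothesis \eqref{eq:good}, there is a $P$-equivariant unitriangular map $\kk[\Delta]\to\kk[\Sd\Delta]$.
\end{prop}

\begin{proof}
We use induction on $|P|$, for all complexes at once. If $P$ is trivial, take the inverse of the map in Theorem~\ref{thm:formula}(\ref{item:order}). Now let $|P|>1$.

Suppose first that $\Delta$ is a nonempty simplex and that $P$ acts freely on its vertex set $V$. Choose a central subgroup $Z$ of order $p$. Then $P/Z$ acts freely on $V/Z$. By induction and Lemma~\ref{lem:central}, there is a $P$-equivariant unitriangular map $\kk[\Delta]\to\kk[\Sigma]$, where $\Sigma=C(V,Z)$ consists of all the $Z$-fixed chains. If a stratum $C$ is not contained in $\Sigma$, then $Q_C$ does not contain $Z$, so $|Q_C|<|P|$. The induction hypothesis therefore applies to the action of $Q_C$ on $\alpha_C$, and Proposition~\ref{prop:extend} completes this case.

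For general $\Delta$, let $\Sigma:=C(\varnothing,P)$, whose only chain is the empty one. Then $\kk[\Sigma]=\kk$, and taking the constant term is a $P$-equivariant unitriangular map $\kk[\Delta]\to\kk[\Sigma]$. For any other stratum $C$, the group $Q_C$ acts on $V(\alpha_C)$ through a group of order at most $|P|$ that acts freely. By the previous paragraph or by induction, the hypothesis of Proposition~\ref{prop:extend} holds, and that proposition gives the required map.
\end{proof}

\subsection{Arbitrary groups and coefficients}\label{sec:general}

To pass between coefficient rings, we describe the equivariant unitriangular maps as the solutions of a linear system. This also provides the algorithm promised in Theorem~\ref{thm:positive}.

For a chain $c\in\Sd\Delta$, possibly empty, put $y_c:=\prod_{\alpha\in c}y_\alpha$, and let $a(c)$ be its exponent. If $1\le j\le n$ and no member of $c$ has rank $j$, let $E_j(c)$ be the set of chains obtained from $c$ by adding a face of rank $j$. Introduce unknowns $\xi_{c,b}$ for $b<a(c)$, and put
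\[
f_c:=x^{a(c)}+\sum_{b<a(c)}\xi_{c,b}\,x^b .
\]
Consider the equations
\begin{equation}\label{eq:system}
\theta_jf_c=\sum_{c'\in E_j(c)}f_{c'},\qquad gf_c=f_{gc},
\end{equation}
for all chains $c$, all $j$ as above, and all $g\in G$. On comparing coefficients, they become a finite linear system $M\xi=\eta$, in which the matrix $M$ and the vector $\eta$ have integer entries that do not depend on $\kk$.

\begin{lemma}\label{lem:system}
Over any commutative ring $\kk$, the rule $\Phi(y_c)=f_c$ is a bijection between the solutions of \eqref{eq:system} and the $G$-equivariant unitriangular maps $\Phi:\kk[\Sd\Delta]\to\kk[\Delta]$.
\end{lemma}

\begin{proof}
The relations $\theta_jy_c=\sum_{c'\in E_j(c)}y_{c'}$ hold in $\kk[\Sd\Delta]$, so every such $\Phi$ gives a solution.

We claim that these relations present $\kk[\Sd\Delta]$ as a $\kk[\Theta]$-module on the generators $y_c$. Using them repeatedly, we can rewrite any element of the module they present as a combination of elements $\theta^ey_c$, where the monomial $\theta^e$ involves only ranks that occur in $c$. Since $\theta_{\rk(\alpha)}y_c=y_\alpha y_c$ for $\alpha\in c$, these elements map bijectively to the standard monomials. This proves the claim.

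A solution therefore defines a $\kk[\Theta]$-linear map $\Phi$, which is equivariant because it is so on generators. If $y^a=\theta^ey_c$ as above, then $\supp(a)=\supp(a(c))$, and repeated use of Lemma~\ref{lem:shape}(\ref{item:theta}) gives $\Phi(y^a)=\theta^ef_c\in x^a+\sum_{b<a}\kk x^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $p$ be a prime that is not bad, and let $P$ be a Sylow $p$-subgroup of $G$. Then \eqref{eq:good} holds. Inverting the map of Proposition~\ref{prop:p-group} gives a $P$-equivariant unitriangular map $\Phi$ over $\ZZ_{(p)}[\zeta]$. By Observation~\ref{obs:unitriangular},
\[
\frac1{[G:P]}\sum_{gP\in G/P}g\Phi g^{-1}
\]
is unitriangular, and it is $G$-equivariant. So $M\xi=\eta$ has a solution over $\ZZ_{(p)}[\zeta]$. This ring is free over $\ZZ_{(p)}$ with basis $1,\zeta,\dots,\zeta^{p-2}$, and taking coefficients of $1$ gives a solution over $\ZZ_{(p)}$.

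The integers $m$ for which $M\xi=m\eta$ has an integer solution form an ideal. We have just shown that this ideal is not contained in $p\ZZ$ for any prime $p\nmid N$. So it contains a power of $N$, and $M\xi=\eta$ has a solution over $\ZZ[1/N]$. One can be found from the Smith normal form of $M$. If every bad prime is a unit in $\kk$, this solution maps to a solution over $\kk$. Lemma~\ref{lem:system} and Observation~\ref{obs:unitriangular} now give the isomorphism.
\end{proof}

\subsection{Equivariant Betti numbers}\label{sec:betti}

\begin{proof}[Proof of Corollary~\ref{cor:AR}]
Let $g\in G$ have order invertible in $\kk$. The bad primes for $(\Delta,\langle g\rangle)$ divide that order, so Theorem~\ref{thm:positive} gives a graded $\langle g\rangle$-equivariant $\kk[\Theta]$-module isomorphism $\kk[\Sd\Delta]\to\kk[\Delta]$. By functoriality, the two $\kk G$-modules in the statement are isomorphic as $\kk\langle g\rangle$-modules. As this holds for all such $g$, they have the same Brauer character, or the same ordinary character if $\kk$ has characteristic zero.

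Over an algebraically closed field, the character determines the class in the Grothendieck ring \cite[Section~18.2]{serre}, and extension of scalars is injective on Grothendieck rings \cite[Section~14.6]{serre}. So the two classes are equal.
\end{proof}

When the characteristic is not a bad prime, Theorem~\ref{thm:positive} shows that the two $\Tor$ modules are isomorphic as $\kk G$-modules. At a bad prime this can fail, so the Grothendieck ring is needed in the statement of the conjecture.

\begin{example}\label{ex:tor}
Let $\Delta$ be the simplex on five vertices, let $G=\mathfrak S_5$, and let $\kk$ be a field of characteristic $2$. We count the $G$-invariant linear functionals on $\Tor_0$ in degree $3$. An invariant functional on the degree $3$ part of either face ring is given by its values $\lambda,\mu,\nu$ on the monomials of shapes $(3)$, $(2,1)$, $(1,1,1)$.

For $\kk[\Delta]$, the functional descends to $\Tor_0$ if and only if it kills $\theta_1x_1^2$, $\theta_1x_1x_2$, $\theta_2x_1$ and $\theta_3\cdot 1$. These conditions read
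\[
\lambda+4\mu=2\mu+3\nu=4\mu+6\nu=10\nu=0,
\]
that is, $\lambda=\nu=0$. For $\kk[\Sd\Delta]$, the corresponding conditions read $\lambda=2\mu=4\mu=10\nu=0$, that is, $\lambda=0$. The spaces of invariant functionals have dimensions $1$ and $2$, so the two $\kk G$-modules are not isomorphic.
\end{example}

\end{document}
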